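\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OP}{O_{\mathbb{P}}}
\DeclareMathOperator{\Var}{Var}

\title{The travelling wave and the front position\\ of an FKPP equation with jumps}
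\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Fisher--KPP equation with Poissonian selection events, whose wave speed $\s$ was found by Rosati and T\'obi\'as. We prove that it has exactly one random travelling wave of speed $\s$, and that a solution converges to this wave in shape, almost surely, if and only if its initial condition satisfies Bramson's conditions. For step-like data the front is located at
\[
\s t+Z_t-\frac{2\gamma+1/2}{\s}\log t+\frac{\rho}{\s}\sqrt{2\log t}\;\mathcal N_t ,
\]
where $Z$ is an explicit L\'evy process, $\mathcal N_t$ is asymptotically standard normal, and $\rho>0$ whenever jumps are present. The last term comes from a central limit theorem for Brownian motion above a quenched Brownian wall, which was conjectured by Mallein and Mi\l o\'s and is proved here.
\end{abstract}

\section{Introduction}

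The spread of an advantageous gene is classically modelled by the Fisher--KPP equation
\begin{equation}\label{e:det}
\partial_t u_t=\tfrac12\Delta u_t+\mathbf r\,u_t(1-u_t),\qquad (t,x)\in[0,\infty)\times\R .
\end{equation}
Three facts describe its solutions with step-like data \cite{KPP,Bramson}. The front has speed $c=\sqrt{2\mathbf r}$, its profile converges to a travelling wave, and its position is $ct-\frac{3}{2c}\log t+\mathrm{const}+o(1)$. Bramson \cite{Bramson} also determined exactly which initial conditions are attracted by this wave.

Rosati and T\'obi\'as \cite{RT} introduced a version of \eqref{e:det} with rare and strong selection. Let $\fR\ne0$ be a finite measure on $[0,1]$, let $\mathfrak r=\fR(\{0\})$, and let $\mathcal R$ be a Poisson random measure with intensity $\mathrm dt\otimes y^{-1}\fR(\mathrm dy)$, $y\in(0,1]$. Their equation is
\begin{equation}\label{e:fkpp}
\mathrm du_t=\tfrac12\Delta u_t\ud t+\mathfrak r\,u_t(1-u_t)\ud t+\int_{(0,1]}y\,u_{t-}(1-u_{t-})\,\mathcal R(\mathrm dt,\mathrm dy).
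\end{equation}
They proved the analogue of the first fact. For step-like data, $u_t(x+\lambda t)$ tends in probability to $1$ if $\lambda<\s$ and to $0$ if $\lambda>\s$, where
\begin{equation}\label{e:speed}
\frac{\s^2}{2}=\mathfrak r+\int_{(0,1]}\frac{\log(1+y)}{y}\,\fR(\mathrm dy).
\end{equation}
They left open the existence of a travelling wave and all lower order terms in the position of the front.

This article answers both questions, for every $\fR$. We construct a stationary random profile $W_t$ that travels at speed $\s$, prove that it is unique, and identify its domain of attraction for almost sure uniform convergence. For step-like data, the solution seen from the median $m_t$ of the Heaviside solution approaches $W_t$, up to a random shift that does not depend on time. Moreover,
\begin{equation}\label{e:expansion}
m_t=\s t+Z_t-\frac{2\gamma+1/2}{\s}\log t+\frac{\rho}{\s}\sqrt{2\log t}\;\mathcal N_t,\qquad \mathcal N_t\Rightarrow\mathcal N(0,1).
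\end{equation}
The last term has no counterpart for \eqref{e:det}. In the presence of jumps it shows that no deterministic correction makes $m_t-\s t-Z_t$ tight.

The wave is obtained as a monotone limit, by starting the equation further and further in the past. Convergence forwards in time is harder. Arbitrarily long atypical stretches of noise keep occurring just before the time of observation, so we need a stability estimate that is uniform in the noise. Proposition~\ref{p:key} provides one: the solutions started from $1\wedge e^{-\mu x}$ and $1\wedge e^{-\mu' x}$ have nearly the same shape if $\mu'/\mu$ is near $1$, at all times and for \emph{every} realisation of the noise. Its proof turns a change of $\mu$ into a change of diffusivity, and uses an order in which log-concave solutions are monotone in the diffusivity. We then trap the shape of a general solution between two exponential solutions with $\mu=\s-\eps$ and $\mu'=\s+\eps$.

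For \eqref{e:expansion} we reduce the position of the front to the probability that a Brownian motion stays above a frozen Brownian path. The logarithm of this probability is additive over dyadic time scales up to errors bounded in $L^2$, which yields a central limit theorem. A convexity argument shows that the limiting variance is positive.

We do not obtain closed formulas for $\gamma$ and $\rho$, we do not claim that our rate of convergence is optimal, and we do not treat waves faster than $\s$.

\subsection{Related literature}

The closest results on the front position concern branching random walks in a time-random environment. Mallein and Mi\l o\'s \cite{MM} located the maximum up to $o(\log t)$ in probability. Through the dual process of \eqref{e:fkpp}, a connection pointed out in \cite{RT}, their theorem corresponds to the first three terms of \eqref{e:expansion}. The exponent $\gamma$ comes from their paper \cite{MMwall}, and the central limit theorem for the wall is conjectured in \cite[Section 3]{MM}. From these works we borrow the use of the FKG inequality and of strong approximation, and the cutting of an excursion into three parts. Kriechbaum \cite{Kr} treated walks in which all particles of a generation have the same random number of children. He proved tightness of the maximum around a centring defined by a barrier probability. For that model his error term is finer than the one in our Proposition~\ref{p:position}, but he does not determine the fluctuations of the centring.

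Fronts for KPP equations with time-dependent coefficients are studied in \cite{NR,SS}. The construction of waves as limits of Heaviside solutions goes back to \cite{KPP}, and in heterogeneous media to Shen \cite{Shen} and Nadin \cite{Nadin}. To show that our limit does not degenerate we adapt the argument of Dekking and Host \cite{DH}. Comparison of steepness is also the main tool of \cite{Giletti,HR}; in particular, Hamel and Rossi compare solutions with slightly faster waves. The order used in Proposition~\ref{p:key} is the excess wealth order of reliability theory. Closure properties of the kind we need are familiar there \cite[Section 3.C]{ShSh}, and we include their proofs. Finally, Li, Wen and Huang \cite{LWH} recently studied speeds and travelling waves for a different equation, with a finite-activity jump noise that is linear in $u$.

\subsection{Structure of the paper}

Section~\ref{s:results} contains the setting and the theorems, and reduces the theorems to later propositions. Section~\ref{s:comparison} proves comparison principles that hold for every realisation of the noise. Section~\ref{s:wave} deals with the travelling wave and Section~\ref{s:position} with the expansion \eqref{e:expansion}.

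\subsection{Notations}

We write $P_t$ for the semigroup of $\frac12\Delta$, and $p_t$ for its kernel. We set $\chi=\one_{(-\infty,0]}$ and $e_\mu(x)=1\wedge e^{-\mu x}$. For $f,g\colon\R\to[0,1]$, the distance in shape and the width are
\[
d(f,g)=\inf_{a\in\R}\|f-g(\cdot+a)\|_\infty,\qquad w(f)=\int_\R f(1-f)\ud x .
\]
A \emph{front} is a continuous $f\colon\R\to[0,1]$ with $f(-\infty)=1$ and $f(\infty)=0$. The set of positive, nonincreasing, log-concave fronts is denoted by $\cK$. A function $f\in\cK$ is strictly decreasing on $\{f<1\}$, so it takes each value $q\in(0,1)$ at a single point $x_f(q)$. The symbols $\bP$ and $\bE$ refer to an auxiliary Brownian motion $B$, all other randomness being frozen. We write $\OP(a_t)$ for random variables that are tight after division by $a_t$. Constants $C$ may change from line to line.

\section{Setting and main results}\label{s:results}

\subsection{The model}

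Let $\mathcal S=\{(t_j,y_j)\}$ be a Poisson point process on $\R\times(0,1]$ with intensity $\mathrm dt\otimes y^{-1}\fR(\mathrm dy)$, and let $\vartheta_t\mathcal S=\{(t_j-t,y_j)\}$. Define
\[
\Lambda(\mathrm dt)=\mathfrak r\ud t+\sum_jy_j\delta_{t_j}(\mathrm dt),\qquad A_{s,t}=\mathfrak r(t-s)+\sum_{s<t_j\le t}\log(1+y_j).
\]
Then $\Lambda(s,t]\le2A_{s,t}$ and $\E A_{0,1}=\s^2/2$. Write $A_{s,t}=A_t-A_s$ with $A_0=0$, and put
\begin{equation}\label{e:Z}
Z_t=\frac{A_t-\s^2t/2}{\s},\qquad \ell_t=\s t+Z_t,\qquad \beta^2=\frac1{\s^2}\int_{(0,1]}\frac{\log^2(1+y)}{y}\,\fR(\mathrm dy).
\end{equation}
Thus $Z$ is a centred L\'evy process with bounded jumps, and $\Var Z_1=\beta^2$.

For measurable $f\colon\R\to[0,1]$, let $u_t=S_{s,t}f$ be the unique $[0,1]$-valued solution of
\begin{equation}\label{e:mild}
u_t=P_{t-s}f+\int_{(s,t]}P_{t-r}\big[u_{r-}(1-u_{r-})\big]\,\Lambda(\mathrm dr),\qquad t\ge s .
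\end{equation}
This is the mild form of \eqref{e:fkpp}. It is solved path by path in \cite[Section 3.1]{RT}. The construction there takes place in the supremum norm and applies to measurable $f$, giving a continuous $u_t$ for $t>s$. The operators $S_{s,t}$ form a flow and commute with translations. Unless stated otherwise, $u_t=S_{0,t}u_0$. We set
\[
H_{s,t}=S_{s,t}\chi,\qquad H_t=H_{0,t},\qquad m_t=x_{H_t}(1/2);
\]
Lemma~\ref{l:steep} shows that $H_t\in\cK$.

\begin{definition}
A \emph{random travelling wave} is a process $(W_t,X_t)_{t\ge0}$, possibly defined on an extension of the probability space, with the following properties.
\begin{enumerate}
\item $W_t$ is a front, and $0$ is the largest solution of $W_t(x)=1/2$.
\item $S_{0,t}W_0=W_t(\cdot-X_t)$.
\item The law of $(W_t,\vartheta_t\mathcal S)$ does not depend on $t$.
\end{enumerate}
The wave has \emph{speed} $c$ if $X_t/t\to c$ almost surely.
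\end{definition}

We use Bramson's conditions on the initial datum in the form
\begin{gather}
\liminf_{x\to-\infty}\int_x^{x+N}u_0(z)\ud z>0\quad\text{for some }N>0,\tag{L}\label{e:L}\\
\int_0^\infty e^{\nu x}u_0(x)\ud x<\infty\quad\text{for every }\nu<\s.\tag{R}\label{e:R}
\end{gather}
We call $u_0$ \emph{step-like} if $\chi(\cdot+a)\le u_0\le\chi(\cdot-a)$ for some $a>0$. The initial data in the wave speed theorem of \cite{RT} are step-like.

\subsection{Main results}

\begin{theorem}\label{t:wave}
For every finite measure $\fR\ne0$ there is a unique random travelling wave $(W,X)$ of speed $\s$, and there is none of smaller speed. The profile $W_t$ belongs to $\cK$, is a function of the noise up to time $t$, and satisfies $\E\,w(W_t)=\s/\fR([0,1])$.

Almost surely, the following are equivalent for all measurable $u_0\colon\R\to[0,1]$.
\begin{enumerate}[(i)]
\item $u_0$ satisfies \eqref{e:L} and \eqref{e:R}.
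\item $d(u_t,W_t)\to0$ as $t\to\infty$.
\item For every $\eta>0$, $\ \inf_{x\le(\s-\eta)t}u_t(x)\to1$ and $\sup_{x\ge(\s+\eta)t}u_t(x)\to0$.
\end{enumerate}
If \eqref{e:L} holds and $u_0(x)\le Ce^{-\s x}$, then $d(u_t,W_t)=O(t^{-1/2}\log^3t)$ almost surely.
\end{theorem}

\begin{proof}
\emph{Step 1: Existence and attraction.} The wave and the properties of its profile are given by Proposition~\ref{p:exist}. Corollary~\ref{c:conv} gives the implication (i)$\Rightarrow$(ii) and the rate. Proposition~\ref{p:speed} gives the speed of the wave and (ii)$\Rightarrow$(iii). Corollary~\ref{c:rough} gives (iii)$\Rightarrow$(i).

\emph{Step 2: Uniqueness.} Let $(\widetilde W,\widetilde X)$ be a wave of speed $c$. Since $\widetilde W_0$ satisfies \eqref{e:L}, Corollary~\ref{c:rough}(b) gives $c\ge\s$. If $c=\s$, then $\widetilde W_0$ satisfies \eqref{e:R} almost surely, by Corollary~\ref{c:rough}(c). Hence $d(\widetilde W_t,W_t)\to0$. The law of this distance does not depend on $t$, so it vanishes. For two fronts the infimum defining $d$ is attained. Thus $\widetilde W_0$ is a translate of $W_0$, and the normalisation forces $\widetilde W_0=W_0$.
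\end{proof}

The constants in \eqref{e:expansion} come from the next result. Let $V$ be a standard Brownian motion independent of $B$, and define the $V$-measurable random variable
\[
G(t)=-\log\bP\big(1+B_r+\beta V_r\ge0\text{ for all }r\le t\big).
\]

\begin{theorem}\label{t:wall}
For every $\beta>0$ there are $\gamma=\gamma(\beta)$ and $\rho=\rho(\beta)\in(0,\infty)$ such that, as $t\to\infty$,
\[
\E G(t)=\gamma\log t+O(1),\qquad \Var G(t)\sim\rho^2\log t,\qquad \frac{G(t)-\gamma\log t}{\sqrt{\log t}}\Rightarrow\mathcal N(0,\rho^2).
\]
\end{theorem}

The proof is in Section~\ref{s:wall}. The constant $\gamma$ is necessarily the exponent of \cite{MMwall}, which is defined there as the almost sure limit of $G(t)/\log t$.

\begin{theorem}\label{t:position}
If $u_0$ is step-like, there is a bounded random variable $a_\infty$ such that, almost surely,
\[
\lim_{t\to\infty}\ \sup_{x\in\R}\big|u_t(m_t+a_\infty+x)-W_t(x)\big|=0 .
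\]
If $\fR((0,1])>0$, then with $\beta$ as in \eqref{e:Z},
\[
\frac{1}{\sqrt{\log t}}\Big(m_t-\s t-Z_t+\frac{2\gamma(\beta)+1/2}{\s}\log t\Big)\Rightarrow\mathcal N\Big(0,\frac{2\rho(\beta)^2}{\s^2}\Big).
\]
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{p:shift}. By Proposition~\ref{p:position},
\[
\s(\ell_t-m_t)=G^{(1)}(t/3)+G^{(2)}(t/3)+\tfrac12\log t+\OP(\log\log t)
\]
for two independent copies $G^{(1)},G^{(2)}$ of $G$. Theorem~\ref{t:wall} gives the second claim.
\end{proof}

\section{Comparison principles}\label{s:comparison}

\subsection{Splitting}

Let $\phi_y(q)=q+yq(1-q)$. If $\Lambda$ consists of finitely many atoms, each of mass at most $1$, then $S_{s,t}$ is a finite composition of \emph{heat steps} $f\mapsto P_\tau f$ and \emph{reaction steps} $f\mapsto\phi_y\circ f$. In general, $S_{s,t}f$ is a uniform limit of such compositions. Indeed, we may first discard the small jumps, as in \cite[Section 3.1]{RT}. Between the remaining jumps we use the Lie--Trotter splitting of \eqref{e:det}, which replaces $\mathfrak r\ud t$ by small atoms on a fine grid. Along this approximation $\Lambda(s,\cdot\,]$ and $A_{s,\cdot}$ converge uniformly on $[s,t]$. It is therefore enough to check the inequalities of this section for the two kinds of steps.

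Under $\bP_{r,x}$, the Brownian motion $B$ runs backwards in time from $B_r=x$.

\begin{lemma}\label{l:basic}
Let $\tau=t-s>0$ and $f,g\colon\R\to[0,1]$.
\begin{enumerate}[(a)]
\item $S_{s,t}f\ge P_\tau f$ and $(S_{s,t}f-S_{s,t}g)^+\le e^{A_{s,t}}P_\tau(f-g)^+$.
\item If $f\ge\theta>0$ on $[x-R,x+R]$, then $S_{s,t}f(x)\ge1-\theta^{-1}e^{-A_{s,t}}-2e^{A_{s,t}-R^2/(2\tau)}$.
\item Let $\zeta$ and $N$ be c\`adl\`ag functions on $[s,t]$. Suppose that for all $r\in[s,t]$ and $x\in\R$,
\[
\bar u_r(x):=e^{A_{s,r}}\,\bE_{r,x}\big[f(B_s);\ B\ge\zeta\text{ on }[s,r]\big]\le N_r .
\]
Then $S_{s,t}f\ge\bar u_t/D_t$, where $D_t=1+\int_{(s,t]}N_r\,\Lambda(\mathrm dr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\phi_y(q)\ge q$ and $0\le\phi_y'\le1+y$. For the rest we use
\begin{equation}\label{e:logistic}
\phi_y(q)\ge\frac{(1+y)q}{1+yq},\qquad q\in[0,1].
\end{equation}
The map on the right is increasing and multiplies $q/(1-q)$ by $1+y$. Hence the constant function $\theta$ satisfies $S_{s,t}\theta\ge1-\theta^{-1}e^{-A_{s,t}}$. Comparing $\theta$ and $f$ by means of (a) gives (b).

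For (c), heat steps preserve the inequality $u_r\ge\bar u_r/D_r$, because killing only decreases $\bar u$. At an atom of mass $y$ at time $r$ we thus have $u_{r-}\ge\bar u_r/((1+y)D_{r-})$. Then \eqref{e:logistic} gives $u_r\ge\bar u_r/(D_{r-}+yN_r)=\bar u_r/D_r$.
\end{proof}

Applying (a) to exponentials gives the following bound for two solutions $u,\tilde u$, where $\tilde u=0$ is allowed. If $(u_s-\tilde u_s)(\ell_s+x)\le Ke^{-\nu x}$ for all $x$, then
\begin{equation}\label{e:linear}
(u_t-\tilde u_t)(\ell_t+x)\le K\exp\Big(-\nu x+\tfrac12(\s-\nu)^2(t-s)+(\s-\nu)(Z_t-Z_s)\Big).
\end{equation}
In particular,
\begin{equation}\label{e:Hupper}
H_t(\ell_t+x)\le e_{\s}(x).
\end{equation}

\subsection{Steepness}

We write $f\succ g$ if there are no $x<x'$ with $f(x)<g(x)$ and $f(x')>g(x')$. In that case $f(x_0)>g(x_0)$ implies $f\ge g$ to the left of $x_0$, and $f(x_0)<g(x_0)$ implies $f\le g$ to the right of $x_0$. We say that $f$ is \emph{steeper} than $g$, and write $f\succeq g$, if $f\succ g(\cdot+a)$ for all $a$. Both relations are closed under pointwise limits. For $g\colon\R\to[0,1]$ we always have $\chi\succeq g$, and we have $e_\mu\succeq g$ if $e^{\mu x}g(x)$ is nondecreasing.

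Suppose that $f\in\cK$, $f\succeq g$ and $g(x_0)=q\in(0,1)$. Since $f$ is strictly decreasing near $x_f(q)$,
\begin{equation}\label{e:steep}
g(x_0-h)\le f(x_f(q)-h),\qquad g(x_0+h)\ge f(x_f(q)+h),\qquad h\ge0 .
\end{equation}
If $g$ is a front, it follows that $\{q<g<1-q\}$ contains an interval at least as long as $\{q<f<1-q\}$, for each $q<1/2$. Hence
\begin{equation}\label{e:width}
w(f)\le w(g).
\end{equation}

\begin{lemma}\label{l:steep}
\begin{enumerate}[(a)]
\item The relations $\succ$ and $\succeq$ are preserved by $S_{s,t}$. They are also preserved by $P_\tau$ acting on functions of at most linear growth.
\item For $s<t$, the operator $S_{s,t}$ maps $\cK\cup\{\chi\}$ into $\cK$.
\item $-\partial_x\log H_t(x)\le x^+/t+t^{-1/2}$ for almost every $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Reaction steps preserve the sign of $f-g$. If $f\succ g$ and $f-g$ takes both signs, there is $c\in\R$ with $(f-g)(z)(z-c)\le0$ for all $z$. Then
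\[
\frac{P_\tau(f-g)(x)}{p_\tau(x-c)}=\int(f-g)(z)\,e^{(x-c)(z-c)/\tau-(z-c)^2/(2\tau)}\ud z
\]
is nonincreasing in $x$, so $P_\tau f\succ P_\tau g$.

(b) Both kinds of steps preserve monotonicity. Heat steps preserve log-concavity \cite{Prekopa}. So do reaction steps, because $z\mapsto\log\phi_y(e^z)$ is concave and increasing on $(-\infty,0]$. Positivity and the limits at $\pm\infty$ follow from Lemma~\ref{l:basic}(a).

(c) The ratio $H_t/P_t\chi$ is nondecreasing. Indeed, this means that $cP_t\chi\succ H_t$ for all $c>0$, which heat steps preserve, while a reaction step multiplies the ratio by the nondecreasing function $1+y-yH$. Thus $-\partial_x\log H_t\le-\partial_x\log P_t\chi$. It remains to recall that the standard Gaussian hazard rate at $z$ is at most $z^++1$.
\end{proof}

\subsection{Exponential initial conditions}

The constants in the next estimate depend neither on time nor on the noise.

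\begin{proposition}\label{p:key}
Let $0<\mu<\mu'$ and $\eta=\mu'/\mu-1$. Let $f=S_{s,t}e_{\mu'}$ and $g=S_{s,t}e_\mu$. Then for $0<q_0\le q_1<1$ and $h\ge0$,
\[
f\big(x_f(q_1)-h\big)\le\frac{q_1}{q_0}\Big(\frac e{q_0}\Big)^{\eta}g\big(x_g(q_0)-h\big).
\]
\end{proposition}

\begin{proof}
For $F\in\cK$ and $q\in(0,1)$ define
\[
J_F(x)=\int_x^\infty F(z)\ud z,\qquad I_F(q)=J_F(x_F(q)),\qquad k_F(q)=-q\,x_F'(q),
\]
where we take the left derivative. By log-concavity $k_F$ is nondecreasing. Hence $I_F(q)=\int_0^qk_F$ is convex.

\emph{Step 1: An order preserved by the equation.} Let $F_1,F_2\in\cK$ with $I_{F_1}\le I_{F_2}$. Reaction steps preserve this inequality, because
\[
I_{\phi_y\circ F}(\phi_y(q))=\int_0^q(1+y-yp)\,k_F(p)\ud p=(1+y-yq)I_F(q)+y\int_0^qI_F(p)\ud p .
\]
For heat steps, note that $J_F$ is a decreasing $C^1$ bijection from $\R$ to $(0,\infty)$. At the point where it equals $j$, its slope is $-\sup\{q\in(0,1):I_F(q)\le j\}$. So $I_{F_1}\le I_{F_2}$ holds if and only if $|J_{F_1}'|\ge|J_{F_2}'|$ at points of equal height, that is, if and only if $J_{F_1}\succeq J_{F_2}$. Since $J_{P_\tau F}=P_\tau J_F$, Lemma~\ref{l:steep}(a) shows that heat steps preserve the inequality too.

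Moreover, additional diffusion increases $I_F$. If $F\in\cK$ and $F<1$, then $J_F=I_F\circ F$, and Jensen's inequality gives
\[
I_{P_\tau F}\circ P_\tau F=P_\tau(I_F\circ F)\ge I_F\circ P_\tau F .
\]
Consequently, $I_{F_1}\le I_{F_2}$ implies $I_{P_\tau F_1}\le I_{P_{\tau'}F_2}$ whenever $0<\tau\le\tau'$.

\emph{Step 2: Scaling.} Suppose first that $S_{s,t}$ is a finite composition. The function $F=f(\cdot/(1+\eta))$ is obtained from $e_\mu$ by the same steps as $g$, except that each $P_\tau$ is replaced by $P_{(1+\eta)^2\tau}$. By Step 1,
\begin{equation}\label{e:ew}
I_g\le I_F=(1+\eta)I_f .
\end{equation}
This extends to general $\Lambda$, since the approximations converge uniformly and are dominated by $Ce^{-\mu x}$.

\emph{Step 3: A pointwise bound.} Since $e_{\mu'}\succeq e_\mu$ we have $f\succeq g$, and so $k_f\le k_g$. Let $q=g(x_g(q_0)-h)$. We claim that
\begin{equation}\label{e:point}
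f(x_f(q_0)-h)\le(e/q_0)^\eta q .
\end{equation}
This is trivial if $q=1$. Otherwise $x_f(q_0)-h=x_f(q)-\sigma$, where $\sigma=\int_{q_0}^q(k_g-k_f)(p)\,p^{-1}\ud p\ge0$. By \eqref{e:ew}, the function $D=I_g-I_f$ satisfies $0\le D(p)\le\eta I_f(p)\le\eta\,p\,k_f(q)$ for $p\le q$. Integrating by parts,
\[
\sigma\le\frac{D(q)}q+\int_{q_0}^q\frac{D(p)}{p^2}\ud p\le\eta\,k_f(q)\log\frac e{q_0}.
\]
The concave function $\log f$ has a supporting line of slope $-1/k_f(q)$ at $x_f(q)$. Hence $f(x_f(q)-\sigma)\le qe^{\sigma/k_f(q)}$, which proves \eqref{e:point}. Finally, $f(x-h)/f(x)$ is nondecreasing in $x$, so $f(x_f(q_1)-h)\le(q_1/q_0)f(x_f(q_0)-h)$.
\end{proof}

\section{The travelling wave}\label{s:wave}

\subsection{Rough position of the front}

Given $C_0$, we call an interval $[s,t]$ of length at least $2$ \emph{regular} if
\[
|Z_r-Z_{r'}|\le C_0\log(t-s)\sqrt{1+|r-r'|}\qquad\text{for all }r,r'\in[s,t].
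\]
The jumps of $Z$ are bounded. By Doob's inequality, the variables $(n-k)^{-1/2}\sup_{r\in[k,n]}|Z_r-Z_k|$, for integers $k<n$, therefore have uniformly bounded exponential moments. By the Borel--Cantelli lemma, there is almost surely a $C_0$ for which all intervals $[s,t]$ with $s\le1$ and $t\ge3$ are regular.

In statements about a regular interval, $C$ and $t_0$ depend only on $\s$ and $C_0$ unless we say otherwise. We state them for $[0,t]$. They apply to $[s,t]$ after a shift of time by $s$ and of space by $\ell_s$. For large $t$ they also apply to subintervals of length at least $t/2$, which are regular with constant $2C_0$.

The Cameron--Martin formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:CM}
\bP(B-h\in\mathcal D)\ge\bP(B\in\mathcal D)^2\exp\Big(-\int h'(r)^2\ud r\Big)
\end{equation}
for any measurable set $\mathcal D$ of paths and any $h$ in the Cameron--Martin space. The same holds for the Brownian bridge.

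\begin{lemma}\label{l:rough}
Let $[0,t]$ be regular, $t\ge t_0$, and $u_0\ge\theta\one_{[z-1,z+1]}$ with $\theta\in(0,1]$. Then $u_t(x)\ge1-t^{-2}$ whenever
\begin{equation}\label{e:exponent}
\log\theta+A_t-\frac{(x-z)^2}{2t}\ge C\log^3t .
\end{equation}
\end{lemma}

\begin{proof}
We may take $z=0$.

\emph{Step 1.} We show that $u_t(x)\ge e^{-C\log^3t}$ if the left side of \eqref{e:exponent} is nonnegative. By symmetry let $x=\mu t\ge0$, and put $\Gamma=A_t-\mu^2t/2$. Then $\theta e^\Gamma\ge1$, $0\le\Gamma\le Ct$ and $\mu\le C$. Let
\[
\hat Z_r=Z_r-\frac rtZ_t,\qquad K=2C_0\log t,\qquad \psi(r)=\sqrt{1+r\wedge(t-r)}-1 .
\]
Regularity gives $|\hat Z|\le K(1+\psi)$. We apply Lemma~\ref{l:basic}(c) with $f=\theta\one_{[-1,1]}$ and $\zeta_r=\mu r+\hat Z_r-K-1$.

Given $B_0\in[0,1]$, the path stays above $\zeta$ if the associated centred bridge stays above $K\psi-1$. A centred bridge stays above $-1$ with probability $1-e^{-2/t}$, and $\int_0^t\psi'^2\le\log(1+t)$. So \eqref{e:CM} gives
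\[
\bar u_t(x)\ge\theta e^{\Gamma-C\log^3t}.
\]
On the other hand, $f\le\theta e^{\mu(1-\cdot)}$ and $\bar u_r$ vanishes below $\zeta_r$. Hence
\[
\bar u_r\le\theta\exp\big(\mu-\mu\zeta_r+\tfrac12\mu^2r+A_r\big)=\theta\exp\Big(\mu(K+2)+\frac rt\Gamma+(\s-\mu)\hat Z_r\Big).
\]
From $\Gamma=(\s^2-\mu^2)t/2+\s Z_t$ we get $|\s-\mu|\le C(\Gamma+|Z_t|)/t$. It follows that
\[
(\s-\mu)\hat Z_r\le C\,\frac\Gamma t\,K\sqrt{1+t-r}+C\log^2t\le\frac{t-r}t\,\Gamma+C\log^2t .
\]
We can thus take $N=\theta e^{\Gamma+C\log^2t}$. Since $\Lambda(0,t]\le Ct$ and $\theta e^\Gamma\ge1$, the claim follows.

\emph{Step 2.} Let $\tau=C_1\log^3t$ and $R=2\s\tau$. For large $t$, regularity gives $\s^2\tau/4\le A_{t-\tau,t}\le\s^2\tau$. Replacing $(t,x)$ by $(t-\tau,x')$, with $|x'-x|\le R$, changes the left side of \eqref{e:exponent} by $O(\tau)$. If the constant in \eqref{e:exponent} is large compared with $C_1$, Step 1 therefore gives $u_{t-\tau}\ge e^{-C_2\log^3t}$ on $[x-R,x+R]$, where $C_2$ does not depend on $C_1$. For $C_1$ large, Lemma~\ref{l:basic}(b) completes the proof.
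\end{proof}

\begin{corollary}\label{c:rough}
\begin{enumerate}[(a)]
\item If $[0,t]$ is regular, $t\ge t_0$ and $u_0\ge\chi/t$, then $u_t\ge1-t^{-2}$ on $(-\infty,\ell_t-C\log^3t]$.
\end{enumerate}
Moreover, almost surely the following hold for all $u_0$.
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item If \eqref{e:L} holds, then $u_t\ge1-1/t$ on $(-\infty,\ell_t-C\log^3t]$ for large $t$. If \eqref{e:L} fails, then $\inf_{x\le0}u_t(x)=0$ for all $t>0$.
\item If \eqref{e:R} fails, there are $c>\s$ and $t_n\to\infty$ with $u_{t_n}(ct_n)\to1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Apply Lemma~\ref{l:rough} with $z=x\wedge(-1)$, noting that $A_t-\ell_t^2/(2t)=-Z_t^2/(2t)\ge-C\log^2t$.

(b) Under \eqref{e:L} we have $u_1\ge P_1u_0\ge\theta\chi$ for some $\theta>0$, and (a) applies on $[1,t]$. If \eqref{e:L} fails, there are $x_n\to-\infty$ with $\int_{x_n-n}^{x_n+n}u_0\to0$. Then $u_t(x_n)\le e^{A_t}P_tu_0(x_n)\to0$.

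(c) There are $\mu\in(0,\s)$ and $z_n\to\infty$ with $\int_{z_n}^{z_n+1}u_0\ge e^{-\mu z_n}$. So $u_1\ge p_1(2)e^{-\mu z_n}$ on $[z_n-1,z_n+1]$. Choose $c$ with $\s<c<(\s^2+\mu^2)/(2\mu)$, and put $t_n=z_n/(c-\mu)$. On the interval $[1,t_n]$ and at $x=ct_n$, the left side of \eqref{e:exponent} equals $\big((\s^2+\mu^2)/2-\mu c+o(1)\big)t_n$. Hence Lemma~\ref{l:rough} applies.
\end{proof}

\subsection{Existence}

Let $\bar H_{s,t}$ be the translate of $H_{s,t}$ that equals $1/2$ at the origin.

\begin{proposition}\label{p:exist}
Almost surely, for every $t$, the functions $\bar H_{s,t}$ converge uniformly to some $W_t\in\cK$ as $s\to-\infty$. These limits are the profiles of a random travelling wave $(W,X)$, and $\E\,w(W_t)=\s/\fR([0,1])$.
\end{proposition}

\begin{proof}
For $s'<s<t$ we have $\chi\succeq H_{s',s}$, and hence $H_{s,t}\succeq H_{s',t}$. By \eqref{e:steep}, $\bar H_{s,t}(x)$ moves monotonically towards $1/2$ as $s$ decreases. The limit $W_t$ is positive, nonincreasing and log-concave, and therefore continuous. By monotone convergence, $\E w(H_r)=\E w(H_{-r,0})\uparrow\E w(W_0)$ as $r\to\infty$.

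Integrating \eqref{e:mild} in space gives
\[
M_t:=\int_\R(H_t-\chi)\ud x=\int_{(0,t]}w(H_{r-})\,\Lambda(\mathrm dr)\ge0 .
\]
By the compensation formula, $\E M_t/t\to\fR([0,1])\,\E w(W_0)$. Now \eqref{e:Hupper} gives $M_t\le\ell_t+1/\s$, so $\E M_t\le\s t+1/\s$. Corollary~\ref{c:rough}(a) and $H_t\ge P_t\chi$ give $\liminf M_t/t\ge\s$ almost surely. With Fatou's lemma we obtain $\fR([0,1])\,\E w(W_0)=\s$.

In particular, almost surely $w(W_n)<\infty$ for all integers $n$. As $W_n(0)=1/2$, this forces $W_n\in\cK$. The convergence at time $n$ is then uniform, since the functions are monotone. For $t>n$, Lemma~\ref{l:basic}(a) shows that $S_{n,t}\bar H_{s,n}\to S_{n,t}W_n\in\cK$ uniformly. So $\bar H_{s,t}$ converges uniformly, and $W_t$ is a translate of $S_{n,t}W_n$. Taking $n=0$ defines $X_t$. By construction, $W_t$ is a fixed function of $\vartheta_t\mathcal S$ which uses only the noise up to time $t$.
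\end{proof}

\subsection{Convergence in shape}

The next proposition shows that rough information on the position of a solution determines its shape.

\begin{proposition}\label{p:trap}
Let $\eps>0$ and $\delta,b\ge0$ be functions of $t$ with $\eps\to0$ and $b+\delta^2t+\log^3t=o(\eps^2t)$. There is $t_0$, depending only on these functions, $\s$ and $C_0$, with the following property. Suppose that $t\ge t_0$, that $[0,t]$ is regular, and that a solution $u$ on $[0,t]$ satisfies
\begin{equation}\label{e:hyp}
u_{t/2}(\ell_{t/2}+x)\le e^{b-(\s-\delta)x}\ \text{ for all }x,\qquad u_t\ge1-1/t\ \text{ on }(-\infty,\ell_t-b].
\end{equation}
Then $d(u_t,S_{t/2,t}\,e_{\s-\eps})\le C\eps\log(1/\eps)$.
\end{proposition}

\begin{proof}
Put $T=t/2$, $\cE=\eps^2T$, $\mu=\s-\eps$ and $\mu'=\s+\eps$. Then $\delta=o(\eps)$, $\log(1/\eps)=o(\cE)$ and $\sup_{[0,t]}|Z|=o(\eps T)$. All error terms below depend only on the data listed in the statement. By \eqref{e:hyp} and \eqref{e:linear} there is a point $x_0$ with
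\[
u_t(x_0)=\eps,\qquad \ell_t-b\le x_0\le\ell_t+o(\cE).
\]

\emph{Step 1: Comparison with the rate $\mu$.} Let $g=S_{T,t}[e_\mu(\cdot-\ell_T)]$. By \eqref{e:linear}, $g(\ell_t+x)\le e^{-\mu x+\cE/2+o(\cE)}$. For $x\ge0$ we also apply Lemma~\ref{l:rough} on $[T,t]$, at the point $\ell_t+x$, with $z=\ell_t+x-\mu T\ge\ell_T$ and $\theta=e^{-\mu(z-\ell_T+1)}$. The left side of \eqref{e:exponent} is then $-\mu x+\cE/2+o(\cE)$. Together the two bounds give
\[
x_g(q)=\ell_t+\frac{\cE}{2\mu}+o(\cE),\qquad q\in[\eps/2,2\eps].
\]
Fix such a $q$ and let $a=x_0-x_g(q)$, so that $\mu a=-\cE/2+o(\cE)$ and $g(x_0-a)=q$. Define
\[
\tilde g_T(\ell_T+x)=e_\mu(x-a)\,\one_{\{x\ge3\eps T/4\}},\qquad \tilde g_t=S_{T,t}\,\tilde g_T .
\]
For $x\ge3\eps T/4$ we have $\mu a+(\eps-\delta)x-b\ge\cE/4-o(\cE)>0$. By \eqref{e:hyp}, $\tilde g_T\ge u_T$ on this half-line, and $\tilde g_T=0$ to its left. Thus $u_T\succ\tilde g_T$, and hence $u_t\succ\tilde g_t$.

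The part removed by the indicator is at most $\exp\big(\mu a+\frac3{16}\cE-(\s-\frac34\eps)x\big)$. By \eqref{e:linear},
\[
0\le g(\cdot-a)-\tilde g_t\le\exp\Big(\big(-\tfrac12+\tfrac3{16}+\tfrac9{32}\big)\cE+o(\cE)\Big)\le\eps^3\quad\text{on }[\ell_t-b,\infty).
\]
We use two values of $q$. For $q=2\eps$ we have $\tilde g_t(x_0)>u_t(x_0)$, and so
\begin{equation}\label{e:right}
u_t\le\tilde g_t\le2\eps\quad\text{on }[x_0,\infty).
\end{equation}
For $q=q_0:=\eps(1-\eps)$ we have $\tilde g_t(x_0)<u_t(x_0)$, and so $u_t\ge\tilde g_t$ to the left of $x_0$. Using \eqref{e:hyp} on $(-\infty,\ell_t-b]$, we conclude that
\begin{equation}\label{e:left-low}
u_t(x_0-h)\ge g(x_g(q_0)-h)-\eps,\qquad h\ge0 .
\end{equation}

\emph{Step 2: Comparison with the rate $\mu'$.} Define
\[
\hat H_T(x)=\sup_{h\ge0}e^{-\mu'h}H_T(x-h),\qquad \hat H_t=S_{T,t}\hat H_T\ge H_t .
\]
The function $e^{\mu'x}\hat H_T(x)$ is the running supremum of $e^{\mu'x}H_T(x)$. In particular $e_{\mu'}\succeq\hat H_T$, so $f:=S_{T,t}e_{\mu'}\succeq\hat H_t$. By Lemma~\ref{l:steep}(c), $\hat H_T=H_T$ to the left of $\mu'T-\sqrt T$, and this point exceeds $\ell_T+3\eps T/4$. By \eqref{e:linear}, $H_T(\ell_T+x)\le e^{-\mu'x+\cE/2+o(\cE)}$, and $\hat H_T$ inherits this bound. Therefore
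\[
(\hat H_T-H_T)(\ell_T+x)\le e^{-\s x-\cE/4+o(\cE)}\qquad\text{for all }x,
\]
and by \eqref{e:linear} the same bound holds at time $t$.

Let $x_1=x_{H_t}(\eps)$. Corollary~\ref{c:rough}(a) gives $x_1\ge\ell_t-o(\cE)$, so $\hat H_t(x_1)<q_1:=\eps(1+\eps)$. From $H_t\succeq u_t$ and $f\succeq\hat H_t$ we get
\begin{equation}\label{e:left-up}
u_t(x_0-h)\le H_t(x_1-h)\le\hat H_t(x_1-h)\le f(x_f(q_1)-h),\qquad h\ge0 .
\end{equation}

\emph{Step 3: Conclusion.} By Proposition~\ref{p:key} with $\eta=2\eps/\mu$, the right side of \eqref{e:left-up} is at most $g(x_g(q_0)-h)+C\eps\log(1/\eps)$. With \eqref{e:left-low}, this bounds $|u_t(x_0+\cdot)-g(x_g(q_0)+\cdot)|$ on the negative half-line. On the positive half-line both functions lie in $[0,2\eps]$, by \eqref{e:right}.
\end{proof}

\begin{corollary}\label{c:conv}
Almost surely, $d(u_t,W_t)\to0$ for every $u_0$ satisfying \eqref{e:L} and \eqref{e:R}. If in addition $u_0(x)\le Ce^{-\s x}$, then $d(u_t,W_t)=O(t^{-1/2}\log^3t)$.
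\end{corollary}

\begin{proof}
\emph{Step 1: Heaviside data.} Let $n\ge t$, with $t$ large. Consider the solutions started from $\chi(\cdot-\ell_s)$ at the times $s=t-n$ and $s=t-2n$. By \eqref{e:Hupper} and Corollary~\ref{c:rough}(a), both satisfy \eqref{e:hyp} on the regular interval $[t-n,t]$, with $\delta=0$ and $b=C\log^3n$. Proposition~\ref{p:trap} with $\eps=n^{-1/2}\log^2n$ gives
\[
d(H_{t-n,t},H_{t-2n,t})\le Cn^{-1/2}\log^3n .
\]
Summing over $n=2^kt$, $k\ge0$, and using Proposition~\ref{p:exist}, we obtain $d(H_t,W_t)\le Ct^{-1/2}\log^3t$.

\emph{Step 2: General data.} By \eqref{e:R}, $K(\delta)=\log^+\int_\R e^{(\s-\delta)x}u_0(x)\ud x$ is finite for $\delta\in(0,\s)$. For $T\ge1$ we have $p_T(x)\le e^{-\nu x+\nu^2T/2}$. Lemma~\ref{l:basic}(a), with $\nu=\s-\delta$, therefore gives
\[
u_T(\ell_T+x)\le\exp\big(K(\delta)-(\s-\delta)x+\delta^2T/2+\delta Z_T\big).
\]
Note that $\delta Z_T\le\delta^2T/2+Z_T^2/(2T)$. Together with Corollary~\ref{c:rough}(b), this shows that $u$ satisfies \eqref{e:hyp} for large $t$, with $b=K(\delta)+\delta^2t+C\log^3t$. So does $H$.

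Choose $\delta=\delta(t)\to0$ so slowly that $K(\delta)=o(t)$, and take $\eps=(b/t)^{1/4}$. Proposition~\ref{p:trap} gives $d(u_t,H_t)\to0$. If $u_0\le Ce^{-\s x}$, then $K(\delta)\le\log(C/\delta)$. In this case we take $\delta=t^{-1/2}$ and $\eps=t^{-1/2}\log^2t$, which gives the rate.
\end{proof}

\subsection{The speed and the limiting shift}

\begin{proposition}\label{p:speed}
Almost surely $X_t/t\to\s$, and (ii) implies (iii) in Theorem~\ref{t:wave} for every $u_0$.
\end{proposition}

\begin{proof}
Let $U_t=W_t(\cdot-X_t)=S_{0,t}W_0$. For $t\in[n,n+1]$, Lemma~\ref{l:basic}(a) gives
\begin{equation}\label{e:wbound}
w(W_t)\le\|S_{n,t}W_n-\chi\|_{L^1}\le e^{A_{n,n+1}}\|P_{t-n}W_n-\chi\|_{L^1}\le e^{A_{n,n+1}}\big(2w(W_n)+1\big).
\end{equation}
The sequence $\xi_n=e^{2A_{n,n+1}}(2w(W_n)+1)$ is stationary. It is integrable because its two factors are independent and integrable. By the ergodic theorem, $\sum_{k\le n}\xi_k=O(n)$ and $\xi_n=o(n)$ almost surely.

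Suppose that $f\in\cK$ and $\|f-f(\cdot+h)\|_\infty\le\eta\le1/8$. Then $f$ needs a distance of at least $|h|/(4\eta)$ to fall from $3/4$ to $1/4$. Hence
\begin{equation}\label{e:shiftbound}
|h|\le22\,\eta\,w(f).
\end{equation}

Now assume (ii), and choose $a_t$ with $\eta_t:=\|u_t-U_t(\cdot-a_t)\|_\infty\to0$. If $r<r'$ and $A_{r,r'}\le2$, Lemma~\ref{l:basic}(a) gives
\[
\|U_{r'}(\cdot-a_r)-U_{r'}(\cdot-a_{r'})\|_\infty\le e^2\eta_r+\eta_{r'} .
\]
The jumps of $A$ are smaller than $1$, so any $t\in[n,n+1]$ is reached from $n$ in at most $1+A_{n,n+1}$ such steps. By \eqref{e:wbound} and \eqref{e:shiftbound}, $\sup_{t\in[n,n+1]}|a_t-a_n|=o(1)\,\xi_n$. Summing over $n$ gives $a_t=o(t)$.

This applies in particular to $u=H$, by Corollary~\ref{c:conv}. In that case $H_t(X_t+a_t)\to1/2$, so $X_t+a_t=\s t+o(t)$ by \eqref{e:Hupper} and Corollary~\ref{c:rough}(a). Thus $X_t/t\to\s$. Finally, $w(W_t)=o(t)$ by \eqref{e:wbound}, so $W_t(-\eta t)\to1$ and $W_t(\eta t)\to0$ for every $\eta>0$. For a general $u$ satisfying (ii), we have $X_t+a_t=\s t+o(t)$, and (iii) follows.
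\end{proof}

\begin{proposition}\label{p:shift}
If $\chi(\cdot+a)\le u_0\le\chi(\cdot-a)$, there is a random variable $a_\infty\in[-a,a]$ such that $\|u_t(m_t+a_\infty+\cdot)-W_t\|_\infty\to0$ almost surely.
\end{proposition}

\begin{proof}
Let $t$ be large. By Lemma~\ref{l:steep}(c) and \eqref{e:Hupper}, $H_t$ is Lipschitz uniformly in $t$. By \eqref{e:Hupper} and Corollary~\ref{c:rough}(a), it falls from $1-1/t$ to $1/t$ within a window of length $O(\log^3t)$ around $\ell_t$. By log-concavity, $|H_t'|\ge1/(C\log^3t)$ on $\{1/4\le H_t\le2/3\}$. With $\eta_t=Ct^{-1/2}\log^3t$, it follows that
\begin{equation}\label{e:median}
x_{H_t}(1/2\pm\eta_t)=m_t+o(1).
\end{equation}
Since $W_t(0)=1/2$, Corollary~\ref{c:conv}, \eqref{e:median} and the Lipschitz bound give $\|H_t(m_t+\cdot)-W_t\|_\infty\to0$.

By Corollary~\ref{c:conv} there are also $a_t$ with $\|u_t-H_t(\cdot-a_t)\|_\infty\le\eta_t$. It remains to show that $a_t$ converges to a point of $[-a,a]$. We have $H_t(\cdot+a)\le u_t\le H_t(\cdot-a)$. Evaluating at $m_t+a_t$ and using \eqref{e:median}, we get $|a_t|\le a+1$. Hence
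\[
|u_t-H_t(\cdot-a_t)|\le\eta_t\wedge\big(H_t(\cdot-a-1)-H_t(\cdot+a+1)\big).
\]
The integral of the right side is $O(\eta_t\log^3t+1/t)$. So $\Delta_t:=\int(u_t-H_t)\ud x$ satisfies $\Delta_t-a_t\to0$. On the other hand $|\Delta_t|\le a$, and by \eqref{e:mild},
\[
\Delta_t=\Delta_0+\int_{(0,t]}\big(w(u_{r-})-w(H_{r-})\big)\,\Lambda(\mathrm dr).
\]
Since $H_{r-}\succeq u_{r-}$, the integrand is nonnegative by \eqref{e:width}. Thus $\Delta_t$ converges.
\end{proof}

\section{Position of the front}\label{s:position}

From now on $\beta>0$. Brownian motion and the Brownian bridge have nonnegative covariances, so their increasing events are positively correlated \cite{Pitt}. We refer to this as the FKG inequality. We also use the elementary bound
\begin{equation}\label{e:gauss}
-\log\bP\big(\min_{[1,2]}B\ge K\big)\le C(1+K^2).
\end{equation}

\subsection{Brownian motion above a quenched wall}\label{s:wall}

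We first bound how far the conditioning pushes a path away from a wall.

\begin{lemma}\label{l:repulsion}
Let $\zeta\le\bar\zeta$ be continuous on $[0,c]$, with $\zeta(0)<0$ and with $\bar\zeta$ nonnegative, nondecreasing and concave. Then for $0<b\le c$,
\[
\bP\big(B_b\le\bar\zeta(b)+4\sqrt b\ \big|\ B\ge\zeta\text{ on }[0,c]\big)\ge1/2 .
\]
\end{lemma}

\begin{proof}
Take a partition $0=r_0<\dots<r_n=c$ that contains $b$. Let $d_1\ge\dots\ge d_n\ge d_{n+1}:=0$ be the slopes of $\bar\zeta$ along it. Conditionally on $B\ge\zeta$ at the partition points, the vector $(B_{r_k}-\bar\zeta(r_k))_{k=1}^n$ has density
\[
f_1(x)\propto\prod_{k=1}^np_{r_k-r_{k-1}}(x_k-x_{k-1})\,e^{-(d_k-d_{k+1})x_k}\,\one_{\{x_k\ge(\zeta-\bar\zeta)(r_k)\}},\qquad x_0=-\bar\zeta(0).
\]
Let $f_2$ be the density of $(\sqrt b+B_{r_k})_{k=1}^n$ conditioned to be nonnegative. The Gaussian kernel is totally positive of order two, the exponential factors are nonincreasing, and both the starting point and the wall are higher for $f_2$. Hence $f_2(x\vee x')f_1(x\wedge x')\ge f_2(x)f_1(x')$. By the Holley--Preston theorem \cite{Preston}, this implies that $f_2$ stochastically dominates $f_1$.

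Refining the partition, we see that the conditioned variable $B_b-\bar\zeta(b)$ is dominated by the time-$b$ value of $\sqrt b+B$ conditioned to stay nonnegative on $[0,c]$. Compare the latter with the time-$b$ value of a three-dimensional Bessel process started at $\sqrt b$. The relative density is proportional to $\bP(|B_{c-b}|\le z)/z$, which is nonincreasing in $z$, so the Bessel variable dominates. Its second moment is $4b$, and Markov's inequality completes the proof.
\end{proof}

For $x>0$ and $0\le a\le c$, let
\[
G_x(a,c)=-\log\bP\big(x+B_r-B_a+\beta(V_r-V_a)\ge0\text{ for all }r\in[a,c]\big).
\]
Thus $G(t)=G_1(0,t)$. We write $\|\cdot\|_2$ for the $L^2$ norm with respect to $V$.

\begin{lemma}\label{l:additive}
We have $\|G(1)\|_2<\infty$. There is $C=C(\beta)$ such that, for $0\le2a\le b\le c$ and $0<x\le\sqrt b$,
\[
\big\|G_x(a,c)-G_x(a,b)-G_{\sqrt b}(b,c)\big\|_2\le C .
\]
\end{lemma}

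\begin{proof}
The variable $M'=\sup_{r\le1}\beta|V_r|r^{-1/3}$ has all moments, and $M'r^{1/3}\le\frac12+4M'^3r$. By \eqref{e:CM}, $G(1)\le C(1+M'^6)$, which proves the first claim.

For the second claim we may take $b=1$, by scaling. Let $M=\sup_{r\ge0}\beta|V_r|(1+r)^{-2/3}$, which has all moments, and let $\Xi_r=x+B_r-B_a+\beta(V_r-V_a)$. Since $a\le1/2$, we have $-\log\bP(\Xi_1\ge1)\le C(1+M^2)$. The FKG inequality on $[a,1]$ and the Markov property give
\begin{equation}\label{e:sub}
G_x(a,c)\le G_x(a,1)+C(1+M^2)+G_1(1,c).
\end{equation}

For the converse let first $c>2$. We apply Lemma~\ref{l:repulsion} from time $a$, with $\bar\zeta(r)=2M(2+r)^{2/3}$. Conditionally on $\Xi\ge0$ on $[a,c]$, it gives $\Xi_2\le K:=C(1+M)$ with probability at least $1/2$. By the Markov property,
\[
G_x(a,c)\ge G_x(a,1)+G_K(2,c)-\log2 .
\]
The argument for \eqref{e:sub} also gives $G_1(1,c)\le G_1(1,2)+C(1+M^2)+G_K(2,c)$. Therefore
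\[
G_x(a,c)\ge G_x(a,1)+G_1(1,c)-G_1(1,2)-C(1+M^2).
\]
For $c\le2$ this holds by monotonicity in $c$. Since $G_1(1,2)$ has the law of $G(1)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wall}]
For integers $0\le i\le j$ let $F_{i,j}=G_{2^{i/2}}(2^i,2^j)$. Its law depends only on $j-i$, and variables attached to non-overlapping intervals are independent. Lemma~\ref{l:additive} gives
\begin{equation}\label{e:F}
\|F_{0,1}\|_2\le C,\qquad \|F_{i,k}-F_{i,j}-F_{j,k}\|_2\le C,\qquad \|G(t)-F_{0,\lfloor\log_2t\rfloor}\|_2\le C,
\end{equation}
for $i<j<k$ and $t\ge2$. In particular $\E F_{0,n}$ is additive in $n$ up to a bounded error. By Fekete's lemma it is within a constant of a linear function. Hence $\E G(t)=\gamma\log t+O(1)$ for some $\gamma$.

\emph{Step 1: The central limit theorem.} Let $\bar F=F-\E F$. Fix $k\ge1$ and put
\[
D_N=\Big\|\bar F_{0,Nk}-\sum_{i<N}\bar F_{ik,(i+1)k}\Big\|_2 .
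\]
Then $D_1=0$. By \eqref{e:F} and independence, $D_{N+N'}\le(D_N^2+D_{N'}^2)^{1/2}+C$. So $\max_{N\le2^{j+1}}D_N\le\sqrt2\max_{N\le2^j}D_N+C$, and therefore $D_N\le C\sqrt N$ uniformly in $k$. It follows that
\[
\limsup_{n\to\infty}\frac1{\sqrt n}\Big\|\bar F_{0,n}-\sum_{i<\lfloor n/k\rfloor}\bar F_{ik,(i+1)k}\Big\|_2\le\frac C{\sqrt k}.
\]
The summands are independent and identically distributed. Thus $\sigma_n=n^{-1/2}\|\bar F_{0,n}\|_2$ satisfies $\limsup_n|\sigma_n-\sigma_k|\le C/\sqrt k$, so $\sigma_n$ converges to a finite limit $\sigma$. Applying the classical central limit theorem to the sum, and then letting $k\to\infty$, gives $\bar F_{0,n}/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$. By \eqref{e:F}, the remaining limits in the theorem hold with $\rho^2=\sigma^2/\log2$.

\emph{Step 2: The variance is positive.} Let $h(r)=\sqrt{1+r}-1$, and let $\Phi(a)$ be the expectation of $G(t)$ when $V$ is replaced by $V+ah$. The constraint defining $G(t)$ is convex in $(a,B)$. By Pr\'ekopa's theorem \cite{Prekopa}, applied on finite sets of times, $\Phi$ is convex. By the Cameron--Martin formula,
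\begin{equation}\label{e:deriv}
|\Phi'(0)|=\Big|\E\Big[G(t)\int_0^th'\ud V\Big]\Big|\le\tfrac12\sqrt{\log(1+t)\,\Var G(t)} .
\end{equation}
Since $B+\beta V$ is a multiple of a Brownian motion, Jensen's inequality gives
\[
\Phi(0)\ge-\log\E e^{-G(t)}\ge\tfrac12\log t-C .
\]
For $a>0$ we use the FKG inequality over $[0,1]$ and the intervals $[2^k,2^{k+1}]$. As $h(r)\ge\sqrt r/3$ for $r\ge1$, scaling gives
\[
\Phi(a)\le\E G(1)+(1+\log_2t)\,\E\Big[-\log\bP\Big(\min_{[1,2]}B\ge\beta\max_{[0,2]}|V|-\frac{a\beta}3\Big)\Big].
\]
By \eqref{e:gauss} and dominated convergence, the last expectation tends to $0$ as $a\to\infty$. So there is a fixed $a$ with $\Phi(a)\le\frac14\log t+C$ for all $t\ge1$. By convexity,
\[
-\Phi'(0)\ge\frac{\Phi(0)-\Phi(a)}a\ge\frac{\log t}{4a}-C .
\]
With \eqref{e:deriv} this gives $\rho\ge1/(2a)>0$.
\end{proof}

\subsection{From the front to the wall}

\begin{proposition}\label{p:position}
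For each large $t$, on an extension of the probability space, there are independent copies $G^{(1)},G^{(2)}$ of $G$ such that
\[
\s(\ell_t-m_t)=\Theta+\OP(\log\log t),\qquad \Theta:=G^{(1)}(t/3)+G^{(2)}(t/3)+\tfrac12\log t .
\]
\end{proposition}

\begin{proof}
Let $T=t/3$ and $L=\log^2t$. We discard events whose probability tends to $0$ without further mention.

\emph{Step 1: Coupling.} The processes $Z^{(1)}_r=-Z_r$ and $Z^{(2)}_r=Z_t-Z_{t-r}$, $r\in[0,T]$, are independent. By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, a centred random walk with exponential moments can be coupled with a Brownian motion of the same variance so that their distance over $n$ steps is $\OP(\log n)$. The largest oscillation of $Z$, or of a Brownian motion, over a unit subinterval of $[0,t]$ is $\OP(\log t)$. So there are independent Brownian motions $V^{(1)},V^{(2)}$ with
\[
\sup_{r\le T}|Z^{(i)}_r-\beta V^{(i)}_r|\le L/4 .
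\]
We define $G^{(i)}$ and $G^{(i)}_x$ from $V^{(i)}$. Theorem~\ref{t:wall} gives $\Theta=\OP(\log t)$, which is much smaller than $L$.

Apply Lemma~\ref{l:additive} with $b=9L^2$ and $c=T$ to each of $(x,a)=(1,0)$, $(3L,0)$ and $(L/2,L^2)$. In each case $\E G_x(a,b)\le\E G(b)=O(\log L)$. Hence
\begin{equation}\label{e:heights}
G^{(i)}_{3L}(0,T)=G^{(i)}(T)+\OP(\log L),\qquad G^{(i)}_{L/2}(L^2,T)=G^{(i)}(T)+\OP(\log L).
\end{equation}
We also need a bound for the two ends of the time interval:
\begin{equation}\label{e:pi}
\pi_i:=\bP\Big(1+B+Z^{(i)}\ge0\text{ on }[0,L^2],\ B_{L^2}+Z^{(i)}_{L^2}\in[4L,\sqrt t/2]\Big)\ge e^{-\OP(\log L)} .
\end{equation}
To prove it, first drop the upper limit $\sqrt t/2$. Use the FKG inequality to separate the constraint on $[0,1]$, the constraints on the intervals $[2^k,2^{k+1}]$, and the constraint at the endpoint. The first factor is almost surely positive and its law does not depend on $t$. By \eqref{e:gauss} and Doob's inequality, minus the logarithm of each of the other $O(\log L)$ factors has bounded expectation. Finally, the probability of exceeding $\sqrt t/2$ at time $L^2$ is smaller than any power of $1/t$.

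\emph{Step 2: The moving frame.} Let $v_r(x)=e^{\s x}H_r(\ell_r+x)$. By \eqref{e:Hupper}, $v_r(x)\le1\wedge e^{\s x}$. Under $\bQ_{r,x}$ let $Y=B-Z$, where $B$ runs backwards from $B_r=x+Z_r$. For functionals $F$ of the path on $[s,r]$, Girsanov's theorem gives
\begin{equation}\label{e:girsanov}
e^{A_{s,r}}\,\bE_{r,\ell_r+x}\big[e^{-\s(B_s-\ell_s)}F(B-\ell)\big]=e^{-\s x}\,\bQ_{r,x}[F(Y)] .
\end{equation}
With Lemma~\ref{l:basic}(a), this gives $v_r(x)\le\bQ_{r,x}[v_s(Y_s)]$. With Lemma~\ref{l:basic}(c), it shows that if $v_s\ge\kappa$ on an interval $I$, then
\begin{equation}\label{e:lower}
v_r(x)\ge\frac{\kappa\,\bQ_{r,x}(Y\ge\zeta\text{ on }[s,r],\ Y_s\in I)}{1+\kappa\int_{(s,r]}e^{-\s\zeta}\ud\Lambda}.
\end{equation}

Let $k^\zeta_{s,r}(z,x)$ be the density of $Y_s$ at $z$ under $\bQ_{r,x}$, restricted to the event that $Y\ge\zeta$ on $[s,r]$. It equals $p_{r-s}(x-z+Z_r-Z_s)$ times a Brownian bridge probability. By reversibility of the bridge, it is also the density at $x$ of the killed process $B-Z$ run forwards from the value $z$ at time $s$.

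\emph{Step 3: Upper bound on $m_t$.} Under $\bQ_{t,x}$, the process $v_r(Y_r)$ is a bounded submartingale as $r$ decreases. Stop it at the first point of a finite grid at which $Y<-L$, and refine the grid. Since $v_0\le\chi$,
\[
v_t(x)\le e^{-\s L}+\int_{-L}^0k^{-L}_{0,t}(z,x)\ud z .
\]
Split the kernel at the times $T$ and $2T$. Bound the middle factor by $T^{-1/2}$, read the first factor forwards, and read the last one backwards. For $|x|\le L$, the coupling and \eqref{e:heights} give
\[
v_t(x)\le e^{-\s L}+LT^{-1/2}\exp\big(-G^{(1)}_{3L}(0,T)-G^{(2)}_{3L}(0,T)\big)=:\bar\kappa=e^{-\Theta+\OP(\log L)} .
\]
The point $x=\s^{-1}\log(2\bar\kappa)$ lies in $[-L,L]$, so $H_t(\ell_t+x)\le1/2$. Thus $\s(\ell_t-m_t)\ge\Theta-\OP(\log L)$.

\emph{Step 4: The long excursion.} Let $t_1=t-L^2$. We claim that, uniformly in $z,x\in[2L,\sqrt t]$,
\begin{equation}\label{e:excursion}
k^L_{L^2,t_1}(z,x)\ge e^{-\Theta-\OP(\log L)} .
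\end{equation}
Let $M=1+t^{-1/2}\sup_{[0,t]}|Z|=\OP(1)$. The Gaussian factor of the kernel is at least $t^{-1/2}e^{-CM^2}$. The bridge probability increases with $z$ and $x$, so we may take $z=x=2L$. By the FKG inequality it is at least the product of the probabilities that $Y\ge L$ on $[L^2,T]$, on $[T,2T]$ and on $[2T,t_1]$. By scaling, the middle probability is at least $e^{-CM^2}$.

On the first interval, the coupling shows that $Y\ge L$ on the event
\[
L/2+B_r-B_{L^2}+\beta\big(V^{(1)}_r-V^{(1)}_{L^2}\big)\ge0\qquad\text{for all }r\in[L^2,T].
\]
For an unconditioned forward Brownian motion this event has probability $\exp(-G^{(1)}_{L/2}(L^2,T))$. Given the event, $|B_T-B_{L^2}|\le CM\sqrt t$ with probability at least $1/2$. Here the lower bound follows from the constraint itself, and the upper bound from Lemma~\ref{l:repulsion} with a constant $\bar\zeta$. On such paths the density of the bridge with respect to Brownian motion on $[L^2,T]$ is at least $e^{-CM^2}$. So the first probability is at least $\exp(-G^{(1)}_{L/2}(L^2,T)-CM^2)$. The last interval is treated in the same way, backwards in time and with $V^{(2)}$. Now \eqref{e:heights} gives \eqref{e:excursion}.

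\emph{Step 5: Lower bound on $m_t$.} We use \eqref{e:lower} twice. On $[0,t_1]$ take $I=[-1,0]$ and $\kappa=e^{-\s}L^{-2}$, with $\zeta=-2$ on $[0,L^2)$ and $\zeta=L$ afterwards. The denominator is $\OP(1)$. Split the kernel at time $L^2$. By \eqref{e:pi} for $i=1$ and by \eqref{e:excursion},
\[
v_{t_1}\ge\kappa_1\quad\text{on }[2L,\sqrt t],\qquad\text{where }\kappa_1=e^{-\Theta-\OP(\log L)} .
\]
On $[t_1,t]$ take $I=[2L,\sqrt t]$, $\kappa=\kappa_1$, and the constant barrier $x_*=\s^{-1}\log\kappa_1\in[-L,0]$. The denominator is $1+\Lambda(t_1,t]=\OP(L^2)$. For the starting point $x_*+1$, the probability in the numerator is at least $\pi_2$. Therefore
\begin{equation}\label{e:almost}
H_t(\ell_t+x_*+1)=\frac{v_t(x_*+1)}{e^{\s}\kappa_1}\ge e^{-\OP(\log L)} .
\end{equation}
By the monotone construction of $W_t$ and by log-concavity,
\[
H_t(m_t+x)\le W_t(x)\le(2W_t(1))^x,\qquad x\ge1 .
\]
The variable $2W_t(1)$ is almost surely smaller than $1$, and its law does not depend on $t$. So \eqref{e:almost} forces $\ell_t+x_*-m_t\le\OP(\log L)$. This means that $\s(\ell_t-m_t)\le\Theta+\OP(\log L)$, which together with Step 3 completes the proof.
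\end{proof}

\end{document}
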